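\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\pset}{\mathcal{P}}
\newcommand*{\qset}{\mathcal{Q}}
\newcommand*{\conv}{\mathrm{conv.hull}}
\newcommand*{\transp}{\mathsf{T}}

\title{Polyhedra with Regular Unimodular Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of a polyhedron is \emph{unimodular} if the vertices of each simplex form an affine basis for the integer points in its affine hull. A polyhedron with such a triangulation has the Integer Carath\'eodory Property. Gijswijt and Regts established the latter property for a class of polyhedra and for their projections. We prove that every polyhedron in a strictly larger class, and each of its projections, has a regular unimodular triangulation. This applies to projections of polyhedra defined by TU matrices, and so to the common base polytope of any two gammoids. We also show that gammoids cannot be replaced here by strongly base orderable matroids.
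\end{abstract}

\section{Introduction}
A simplex with integer vertices is \emph{unimodular} if every integer point of its affine hull is an affine combination of the vertices with integer coefficients. A \emph{unimodular triangulation} of a polyhedron $P\subseteq\R^n$ is a locally finite simplicial complex of unimodular simplices with union $P$. It is \emph{regular} if there is a convex function $\varphi:P\to\R$ such that each maximal simplex has the form
\begin{equation}\label{eq:regular}
\{x\in P\mid \varphi(x)=\ell(x)\},\qquad \ell\text{ affine},\quad \ell\leq\varphi\text{ on }P.
\end{equation}

Suppose that $P$ has a unimodular triangulation, and let $w\in kP$ be an integer vector, with $k$ a positive integer. Then $w$ is a sum of $k$ vertices, repetitions allowed, of a simplex containing $w/k$. So $w$ is a sum of $k$ integer points of $P$ of which the distinct ones are affinely independent. The existence of such sums is called the \emph{Integer Carath\'eodory Property} (ICP). A regular unimodular triangulation gives more than the ICP. For instance, it gives the toric ideal of a polytope a squarefree initial ideal \cite[Chapter 8]{Sturmfels}.

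Gijswijt and Regts \cite{GR} considered the class $\pset$ of rational polyhedra $P$ for which $rP\cap(w-sP)$ is box-integer for all nonnegative integers $r,s$ and all integer vectors $w$. They proved the ICP for the members of $\pset$ and for their projections. (Throughout, a \emph{projection} is a projection onto a subset of the coordinates.) The class $\pset$ contains the polyhedra defined by totally unimodular (TU) matrices and the (poly)matroid base polytopes. Among the projections are the common base polytopes of two gammoids.

Regular unimodular triangulations are known for the two main families in $\pset$. For polytopes defined by TU matrices, see Haase et al.\ \cite{HPPS}. For (poly)matroid base polytopes they were constructed by Backman and Liu \cite{BL}, and Vall\'ee \cite{Vallee} adapted that construction to obtain dyadic triangulations for delta-matroids. One cannot require in addition that the triangulation be flag: Backman et al.\ \cite{BCLLM} and De Loera et al.\ \cite{DFMR} showed that this fails for the Fano matroid.

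In this paper we prove that every member of $\pset$, bounded or not, and every projection of such a polyhedron has a regular unimodular triangulation. We weaken the hypothesis at the same time. It suffices that the dilates of $P$ are box-integer and that $rC\cap(w-sC)$ is integer whenever $C$ is the part of $P$ in a single unit cube. As far as we know, the conclusion is new already for projections of TU polyhedra and for common base polytopes of gammoids.

Gijswijt and Regts asked whether their result on gammoids extends to strongly base orderable matroids. We show that the corresponding extension of our result is false. The Pappus matroid and a partition matroid have a common base polytope with no regular unimodular triangulation. In particular, this polytope is not a projection of a member of $\pset$, so their question cannot be settled in the way they treated gammoids. We do prove the ICP for a family of pairs of rank three containing this example. The question itself is not resolved here in general.

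Our proof selects a decomposition of $w$ by lexicographic optimization and shows that the optimum is integer. That integer optima correspond to unimodular triangulations is well known for polytopes, see \cite{Sturmfels}. Splitting $w$ along a coordinate, and lifting it to a vertex of a fiber, are ideas from \cite{GR}. The products of coordinates in our cost function are a lexicographic form of the heights in \cite{BL,Vallee}. Backman and Liu also point out the connection between their construction and integrality of pairwise intersections, and Lemma \ref{zero-one} below is a version of their argument.

Section 2 introduces the class $\qset$ and contains the main theorem. Section 3 treats polyhedra defined by (nearly) totally unimodular matrices. Section 4 is about common base polytopes and closes with two questions.

\section{A class of polyhedra having regular unimodular triangulations}
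We write $x(i)$ for the $i$-th coordinate of a vector $x$. A rational polyhedron is \emph{integer} if each of its nonempty faces contains an integer point. A \emph{box} is a set $\{x\mid c\leq x\leq d\}$, where the entries of $c$ and $d$ are integers or $\pm\infty$. A polyhedron is \emph{box-integer} if its intersection with every box is integer. The \emph{cells} of $P\subseteq\R^n$ are the nonempty sets $P\cap(z+[0,1]^n)$ with $z\in\Z^n$.

Call an integer polytope $C\subseteq\R^n$ \emph{splittable} if
\begin{equation}\label{eq:splittable}
rC\cap(w-sC)\text{ is integer for all positive integers $r,s$ and all }w\in\Z^n.
\end{equation}
This property is invariant under affine automorphisms of $\Z^n$. It also passes to every face $F$ of $C$, because $rF\cap(w-sF)$ is empty or a face of $rC\cap(w-sC)$.

Let $\qset$ be the class of rational polyhedra $P$ such that
\begin{description}
\item[(Q1)] $kP$ is box-integer for every positive integer $k$, and
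\item[(Q2)] every cell of $P$ is splittable.
\end{description}
Polyhedra satisfying (Q1) are called \emph{fully box-integer} in \cite{CGR}.

\begin{theorem}\label{main}
If $P\in\qset$, then $P$ and every projection of $P$ have a regular unimodular triangulation.
\end{theorem}

We first compare the two classes.

\begin{proposition}\label{inclusion}
A rational polyhedron whose cells all belong to $\pset$ belongs to $\qset$. In particular, $\pset\subseteq\qset$.
\end{proposition}

\begin{proof}
By \cite[Section 2]{GR}, the members of $\pset$ are box-integer and $\pset$ is closed under intersection with a box. By definition it is closed under dilation by positive integers.

Suppose that the cells of $P$ belong to $\pset$. Then (Q2) is immediate. Let $B$ be a box and let $F$ be a nonempty face of $kP\cap B$. Choose a cell $C$ such that $kC$ meets $F$. Then $F\cap kC$ is a face of the integer polytope $kC\cap B$, so $F$ contains an integer point. This proves (Q1).
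\end{proof}

The inclusion is strict. The cells of $P=\{x\in\R^2\mid |x(1)|+|x(2)|\leq1\}$ are defined by TU matrices, so $P\in\qset$. But $(\frac12,\frac12)$ is a vertex of $P\cap((1,0)-P)$, so $P\notin\pset$.

The proof of Theorem \ref{main} rests on three lemmas, which use the following terminology. Let $V\subseteq\Z^n$ and let $\pi:\R^n\to\R^m$ be the projection onto the first $m$ coordinates. For real $k>0$ and $u\in\R^m$, a \emph{representation} of the pair $(k,u)$ is a finitely supported function $\lambda:V\to\R_{\geq0}$ with
\begin{equation}
\sum_{x\in V}\lambda(x)=k,\qquad \sum_{x\in V}\lambda(x)\pi(x)=u.
\end{equation}
Given a map $H=(h_0,\ldots,h_N):V\to\Z^{N+1}$, the \emph{cost} of $\lambda$ is the vector $\sum_x\lambda(x)H(x)$. Costs are compared lexicographically. We call $\lambda$ \emph{optimal} if its cost is strictly smaller than that of every other representation of the same pair. So a pair has at most one optimal representation.

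\begin{lemma}\label{criterion}
Suppose that $R:=\conv(\pi(V))$ is a rational polyhedron and that
\begin{description}
\item[(i)] for every positive integer $k$ and every $u\in kR\cap\Z^m$, the pair $(k,u)$ has an optimal representation, and this representation is integer;
\item[(ii)] the supports of the representations in (i) have uniformly bounded diameter, and $h_1,\ldots,h_N$ are bounded on $V$.
\end{description}
Then $R$ has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
Call a nonempty set $X\subseteq V$ \emph{good} if it is contained in the support of one of the representations in (i). We claim that
\begin{equation}\label{eq:good}
\text{every representation with good support is optimal.}
\end{equation}
Indeed, let the support of $\mu$ lie in that of an optimal representation $\lambda$, and let $\mu'\neq\mu$ represent the same pair as $\mu$. For small $\delta>0$, the function $\lambda+\delta(\mu'-\mu)$ is nonnegative and represents the same pair as $\lambda$. It costs more than $\lambda$, so $\mu'$ costs more than $\mu$.

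For a good set $X$ put $S_X:=\conv(\pi(X))$, and let $\chi^X$ be the incidence function of $X$. The points $\pi(x)$, $x\in X$, are distinct and affinely independent. Otherwise an affine dependence $\alpha$ would give, by \eqref{eq:good}, two optimal representations $\chi^X$ and $\chi^X+\delta\alpha$ of one pair. So $S_X$ is a simplex.

If $u\in S_X\cap S_{X'}$, then by \eqref{eq:good} the representations of $(1,u)$ on $X$ and on $X'$ coincide, so $u\in S_{X\cap X'}$. Hence the $S_X$ form a simplicial complex. It is locally finite, since its simplices have integer vertices and bounded diameter. Its union is therefore closed. The union contains all rational points of $R$ by (i), so it equals $R$.

Let $v=\sum_{x\in X}\alpha(x)\pi(x)$ be an integer point, where $X$ is good and $\sum_x\alpha(x)=1$. For a large integer $t$, the function $\alpha+t\chi^X$ represents an integer pair. It is optimal by \eqref{eq:good}, hence integer by (i). So $\alpha$ is integer and $S_X$ is unimodular.

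It remains to prove regularity. We may assume that $d:=\dim R\geq1$. Consider good sets $Y\cup\{x\}$ and $Y\cup\{x'\}$ giving two $d$-simplices with common facet $S_Y$. Both simplices are unimodular, so $\pi(x)$ and $\pi(x')$ are at lattice distance one from the affine hull of $S_Y$, on opposite sides. Hence
\begin{equation}
\pi(x)+\pi(x')=\sum_{y\in Y}\alpha(y)\pi(y),\qquad \sum_{y\in Y}\alpha(y)=2,
\end{equation}
for certain integers $\alpha(y)$. Define
\begin{equation}
\Delta=(\Delta_0,\ldots,\Delta_N):=H(x)+H(x')-\sum_{y\in Y}\alpha(y)H(y).
\end{equation}
For large $t$, the functions $\chi^{\{x,x'\}}+t\chi^Y$ and $\alpha+t\chi^Y$ represent the same pair, and the second is optimal by \eqref{eq:good}. So the integer vector $\Delta$ is lexicographically positive.

By (ii), only finitely many such pairs of simplices occur up to translation. So the $\alpha(y)$ are bounded, and there is a constant $K$, independent of the pair, with $|\Delta_j|\leq K$ for all $j\geq1$. Put $\epsilon:=1/(K+2)$. As $K\epsilon/(1-\epsilon)<1$, we have
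\begin{equation}\label{eq:fold}
\sum_{j=0}^N\epsilon^j\Delta_j>0.
\end{equation}

Let $\varphi:R\to\R$ be affine on each simplex $S_X$, with $\varphi(\pi(x))=\sum_j\epsilon^jh_j(x)$ for $x\in X$. By \eqref{eq:fold}, $\varphi$ bends strictly upwards across every common facet of two $d$-simplices. A generic segment in $R$ meets finitely many simplices, all of dimension $d$ or $d-1$, so $\varphi$ is convex on it. By continuity $\varphi$ is convex on $R$. If an affine function $\ell$ agrees with $\varphi$ on a $d$-simplex $S$, then $\ell\leq\varphi$ on $R$. The set where equality holds is convex and does not extend across any facet of $S$, so it equals $S$. This is \eqref{eq:regular}.
\end{proof}

For $x\in\{0,1\}^n$, let $G(x)$ be the vector of products $x(i)x(j)$ with $i<j$, listed in the order $(1,2),(1,3),\ldots,(1,n),(2,3),\ldots,(n-1,n)$.

\begin{lemma}\label{zero-one}
Let $C$ be a splittable polytope with vertex set $V\subseteq\{0,1\}^n$. Take $m=n$ and the cost map $G$. Then for every positive integer $k$ and every $w\in kC\cap\Z^n$, the pair $(k,w)$ has an integer optimal representation.
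\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Let $i$ be the first coordinate that is not constant on $C$. The faces $C_0$ and $C_1$ of $C$ on which $x(i)$ equals $0$ and $1$ are splittable and have fewer vertices. Put $r:=w(i)$ and $s:=k-r$. Every representation of $(k,w)$ gives total weight $r$ to $C_1$ and $s$ to $C_0$. If $r=0$ or $s=0$, we are done by induction, so assume $r,s>0$.

To a representation $\lambda$ associate the vector $y:=\sum_{x\in V\cap C_1}\lambda(x)x$. The vectors that arise are exactly the points of
\begin{equation}
Q:=rC_1\cap(w-sC_0)=\{y\in rC\cap(w-sC)\mid y(i)=r\}.
\end{equation}
This is a nonempty face of $rC\cap(w-sC)$, so it is an integer polytope.

The entries of the cost of $\lambda$ with index $(i',j)$, $i'<i$, do not depend on $\lambda$, since $x(i')$ is constant on $C$. The next entries are $y(i+1),\ldots,y(n)$. The coordinates $y(1),\ldots,y(i)$ are constant on $Q$. Hence this initial part of the cost is minimal precisely when $y$ is the lexicographically smallest point $y^*$ of $Q$. This point is a vertex of $Q$ and so is integer.

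A representation with $y=y^*$ is the sum of an arbitrary representation of $(r,y^*)$ on $C_1$ and an arbitrary representation of $(s,w-y^*)$ on $C_0$. By induction, both pairs have an integer optimal representation on their face. Costs add, and the lexicographic order is compatible with addition. So the sum of these two representations is optimal for $(k,w)$.
\end{proof}

For $x\in\Z^n$, let $\bar x\in\{0,1\}^n$ be its reduction modulo $2$, and define
\begin{equation}\label{eq:cost}
H^*(x):=\Big(\sum_{i=1}^n x(i)^2,\ \bar x(1),\ldots,\bar x(n),\ G(\bar x)\Big).
\end{equation}
Let $\psi:\R\to\R$ be the convex function that equals $t^2$ at each integer $t$ and is affine between consecutive integers. If $p=\sum_j\mu_jt_j$ is a convex combination of integers $t_j$ with all $\mu_j>0$, then
\begin{equation}\label{eq:jensen}
\sum_j\mu_jt_j^2\geq\psi(p),\quad\text{with equality if and only if all }t_j\in\{\lfloor p\rfloor,\lceil p\rceil\}.
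\end{equation}
This follows by averaging the inequalities $(t_j-\lfloor p\rfloor)(t_j-\lfloor p\rfloor-1)\geq0$.

\begin{lemma}\label{general}
Let $P\subseteq\R^n$ belong to $\qset$ and let $m\leq n$. Take $V=P\cap\Z^n$ and the cost map $H^*$. Then for every positive integer $k$ and every $u\in k\pi(P)\cap\Z^m$, the pair $(k,u)$ has an integer optimal representation, and its support lies in a cell of $P$.
\end{lemma}

\begin{proof}
The function $\Psi(p):=\sum_i\psi(p(i))$ is convex and tends to infinity with $\|p\|$. So its set $M$ of minimizers on the fiber
\begin{equation}
\Phi:=\{p\in P\mid \pi(p)=u/k\}
\end{equation}
is nonempty and convex. The convex functions $p\mapsto\psi(p(i))$ have constant sum on $M$, so each of them is affine on $M$. Hence no interval $\{p(i)\mid p\in M\}$ has an integer in its interior. It follows that $M$ lies in a cube $B=z+[0,1]^n$ with $z\in\Z^n$. Put $C:=P\cap B$.

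Since $\Psi$ is affine on $B$, the set $M$ is a face of $\Phi\cap B$. Moreover, $k(\Phi\cap B)$ is the intersection of $kP$ with a box. So (Q1) implies that
\begin{equation}\label{eq:kM}
kM\text{ is an integer polytope.}
\end{equation}

The \emph{barycenter} $p:=\frac1k\sum_x\lambda(x)x$ of a representation $\lambda$ of $(k,u)$ lies in $\Phi$. By \eqref{eq:jensen}, the first entry of the cost of $\lambda$ is at least $k\Psi(p)$. For $p\in B$, equality holds if and only if $\lambda$ is supported in $B$. As $C$ is an integer polytope containing $M$, every point of $M$ is the barycenter of a representation supported in $C$. Therefore the first entry is minimal exactly when $\lambda$ is supported in $C$ and $p\in M$. From now on we consider only these representations.

On $B\cap\Z^n$, the map $x\mapsto\bar x$ agrees with an affine automorphism $\tau$ of $\Z^n$. Its $i$-th coordinate is $x(i)-z(i)$ if $z(i)$ is even, and $z(i)+1-x(i)$ if $z(i)$ is odd. The next $n$ entries of the cost thus form the vector $k\tau(p)$. They are minimal for a unique $p^*\in M$, which is a vertex of $M$. By \eqref{eq:kM}, the vector $w:=k\tau(p^*)$ is integer.

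The representations supported in $C$ with barycenter $p^*$ correspond under $\tau$ to the representations of $(k,w)$ on the vertices of $\tau(C)$, and the remaining entries of their cost are given by $G$. By (Q2), $\tau(C)$ is splittable. Now Lemma \ref{zero-one} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The class $\qset$ is closed under permuting coordinates. So it suffices to triangulate $\pi(P)$, where $m\leq n$ is arbitrary. Take $V=P\cap\Z^n$. Since the cells of $P$ are integer polytopes, $\pi(P)=\conv(\pi(V))$. Lemma \ref{general} gives condition (i) of Lemma \ref{criterion} for $H^*$, as well as the bound on the supports. All entries of $H^*$ except the first take values in $\{0,1\}$. So Lemma \ref{criterion} applies.
\end{proof}

In this proof the constant $K$ of Lemma \ref{criterion} can be chosen to depend only on $n$. Hence a single height function on $\Z^n$ triangulates all members of $\qset$ in $\R^n$.

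\section{Polyhedra defined by totally unimodular matrices}
Polyhedra defined by a TU matrix and an integer right-hand side belong to $\pset$ \cite[Section 3]{GR}. Theorem \ref{main} and Proposition \ref{inclusion} therefore give the following.

\begin{theorem}\label{tu}
If $A$ is a TU matrix and $b$ is an integer vector, then every projection of $\{x\mid Ax\leq b\}$ has a regular unimodular triangulation.
\end{theorem}

The co-flow polyhedra of Cameron and Edmonds are examples of such projections, see \cite[Section 3]{GR}.

The lemmas of Section 2 also apply to some polytopes that are not box-integer. Let $\hat A$ be a TU matrix with $n$ columns, let $a^\transp$ be one of its rows, and let $b,c$ be integer vectors. The matrix $A:=\hat A+ca^\transp$ is called \emph{nearly totally unimodular}. Put
\begin{equation}
P_{A,b}:=\conv(\{x\in\Z^n\mid Ax\leq b\}).
\end{equation}
The ICP for $P_{A,b}$ was proved in \cite{GR} from the following result of Gijswijt \cite{Gijswijt}.

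\begin{theorem}[Gijswijt]\label{gijswijt}
Let $k$ be a positive integer, let $w\in kP_{A,b}\cap\Z^n$, and write $a^\transp w=qk+r$ with integers $q$ and $0\leq r<k$. Then there is a vector $y$ with
\begin{equation}\label{eq:ntu}
\hat Ay\leq r(b-(q+1)c),\quad \hat A(w-y)\leq(k-r)(b-qc),\quad a^\transp y=r(q+1).
\end{equation}
\end{theorem}

\begin{theorem}\label{ntu}
If $P_{A,b}$ is bounded, then it has a regular unimodular triangulation.
\end{theorem}

\begin{proof}
We apply Lemma \ref{criterion} with $V=P_{A,b}\cap\Z^n$, $m=n$ and
\begin{equation}
H(x):=\big((a^\transp x)^2,\ (a^\transp x)x,\ H^*(x)\big).
\end{equation}
Condition (ii) holds because $V$ is finite. For $t\in\Z$ put
\[
P_t:=\{x\mid \hat Ax\leq b-tc,\ a^\transp x=t\}.
\]
This polyhedron is defined by a TU matrix. So it belongs to $\qset$, and it is the convex hull of the points $x\in V$ with $a^\transp x=t$.

Let $k,w,q,r$ be as in Theorem \ref{gijswijt}. If $r=0$, adding the two inequalities in \eqref{eq:ntu} shows that $w\in kP_q$. By \eqref{eq:jensen}, the first entry of the cost is then minimal exactly for the representations supported in $P_q$. For these, the next $n$ entries equal $qw$. So Lemma \ref{general}, applied to $P_q$, gives an integer optimal representation.

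If $r>0$, then \eqref{eq:ntu} describes $Q:=rP_{q+1}\cap(w-(k-r)P_q)$. This polytope is nonempty, and it is integer by total unimodularity. By \eqref{eq:jensen}, the first entry of the cost is minimal exactly for the representations $\lambda$ supported in $P_q\cup P_{q+1}$. For these, $y:=\sum_{x\in V\cap P_{q+1}}\lambda(x)x$ ranges over $Q$, and the next $n$ entries equal $qw+y$. They are minimal at a unique point $y^*$, which is a vertex of $Q$. Apply Lemma \ref{general} to $(r,y^*)$ on $P_{q+1}$ and to $(k-r,w-y^*)$ on $P_q$. The sum of the two representations is integer and optimal for $(k,w)$.
\end{proof}

\section{Common base polytopes}
The \emph{common base polytope} of two matroids on the same ground set is the convex hull of the incidence vectors of their common bases. By Edmonds' intersection theorems it equals the intersection of the two base polytopes, and it satisfies (Q1). We refer to \cite{Schrijver} for this and for the other matroid theory used below.

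For two gammoids, the common base polytope is a projection of a flow polytope, which is defined by a TU matrix \cite[Section 4]{GR}. So Theorem \ref{tu} has the following consequence.

\begin{theorem}\label{gammoids}
The common base polytope of two gammoids has a regular unimodular triangulation.
\end{theorem}

A matroid is \emph{strongly base orderable} if for any two bases $B,B'$ there is a bijection $\sigma:B\setminus B'\to B'\setminus B$ such that $(B\setminus X)\cup\sigma(X)$ is a base for every $X\subseteq B\setminus B'$. Every gammoid has this property. By a theorem of Davies and McDiarmid \cite{DM}, the common base polytope $P$ of two such matroids has the integer decomposition property: each integer vector in $kP$ is a sum of $k$ integer vectors in $P$. Nevertheless, Theorem \ref{gammoids} does not extend to them.

\begin{theorem}\label{pappus}
There are two strongly base orderable matroids of rank three on nine elements whose common base polytope has no regular unimodular triangulation.
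\end{theorem}

The example belongs to the following family. Let $E_1,E_2,E_3$ be disjoint finite sets, each of size at least two. A \emph{triple} is a set with one element from each $E_i$. Let $L$ be a set of triples such that
\begin{description}
\item[(L1)] any two members of $L$ share at most one element, and
\item[(L2)] no set with two elements from each $E_i$ contains four members of $L$.
\end{description}
By (L1), the three-element subsets of $E_1\cup E_2\cup E_3$ that are not in $L$ are the bases of a matroid $M_L$. The triples are the bases of a partition matroid, which is a gammoid. Let $P_L$ be the common base polytope of these two matroids. Its integer points are the incidence vectors of the triples outside $L$.

\begin{lemma}\label{sbo}
The matroid $M_L$ is strongly base orderable.
\end{lemma}

\begin{proof}
Let $B,B'$ be bases. If $|B\setminus B'|\leq2$, the symmetric exchange property of matroids gives the required bijection. So let $B$ and $B'$ be disjoint.

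By (L1), each of the six elements of $B\cup B'$ lies in at most two members of $L$ contained in $B\cup B'$. So there are at most four such members. If there were four, each element would lie in exactly two of them, and $B\cup B'$ would have two elements in each $E_i$. This contradicts (L2), so there are at most three.

Each of these members has the form $B-e+e'$ or $B'-e'+e$ for a unique pair $(e,e')\in B\times B'$. Call this pair \emph{bad}. By (L1), two members of the same form give disjoint pairs. Thus there are at most three bad pairs, and no element is in three of them. By Hall's theorem there is a bijection $\sigma:B\to B'$ that uses no bad pair. For this $\sigma$, no set $(B\setminus X)\cup\sigma(X)$ belongs to $L$.
\end{proof}

To prove Theorem \ref{pappus}, we find inequalities that any height function must satisfy and that add up to a contradiction. Ohsugi and Hibi \cite{OH} used an obstruction of this kind for an edge polytope.

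\begin{proof}[Proof of Theorem \ref{pappus}]
Let each $E_i$ be a copy of $\Z/3\Z$. Write $abc$ for the triple with $a\in E_1$, $b\in E_2$, $c\in E_3$, and write $[abc]$ for its incidence vector. Let $L$ consist of the nine triples with $a+b+c=0$. Then (L1) is clear. A violation of (L2) would give $a+b=a'+b'$ and $a+b'=a'+b$ with $b\neq b'$. Then $2(b-b')=0$, which is impossible. So $M_L$, which is the Pappus matroid, is strongly base orderable.

Suppose that $P_L$ has a regular unimodular triangulation, with $\varphi$ as in \eqref{eq:regular}. Abbreviate $\varphi([abc])$ to $\varphi_{abc}$. The other ways to write $[110]+[002]$ as a sum of two triples are
\[
[010]+[102],\qquad [100]+[012],\qquad [000]+[112],
\]
and each uses a member of $L$. Hence a maximal simplex $S$ containing the midpoint of $[110]$ and $[002]$ has these two points as vertices. Now
\begin{equation}\label{eq:relation}
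2[110]+[002]=[100]+[010]+[112].
\end{equation}
The five points in this relation are affinely dependent, so one of the three on the right lies outside $S$. Evaluating both sides of \eqref{eq:relation} with the affine function that agrees with $\varphi$ on $S$, we get
\begin{equation}\label{eq:first}
2\varphi_{110}+\varphi_{002}<\varphi_{100}+\varphi_{010}+\varphi_{112}.
\end{equation}
The map $t\mapsto1-t$, applied in all three positions, preserves $L$. So the same argument gives
\begin{equation}\label{eq:second}
2\varphi_{001}+\varphi_{112}<\varphi_{011}+\varphi_{101}+\varphi_{002}.
\end{equation}
Put
\[
d_1:=\varphi_{100}+\varphi_{011},\qquad d_2:=\varphi_{010}+\varphi_{101},\qquad d_3:=\varphi_{001}+\varphi_{110}.
\]
Adding \eqref{eq:first} and \eqref{eq:second} yields $2d_3<d_1+d_2$. Since $L$ is invariant under permuting the three positions, also $2d_1<d_2+d_3$ and $2d_2<d_1+d_3$. These three inequalities add up to $0<0$.
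\end{proof}

By Theorem \ref{main}, this polytope is not a projection of any member of $\qset$. It also shows that (Q2) cannot be replaced in Theorem \ref{main} by the integer decomposition property of the cells. Even the ICP of the cells would not suffice, by the next result.

\begin{theorem}\label{latin}
If $L$ satisfies (L1) and (L2), then $P_L$ has the ICP.
\end{theorem}

We need a fact about the transportation polytope $T$ of nonnegative $E_1\times E_2$ matrices with prescribed integer row sums $w(a)$ and column sums $w(b)$. View the support of a matrix as a bipartite graph on $E_1\cup E_2$. The vertices of $T$ are integer, and they are the points whose support is a forest. A graph with a unique cycle supports a face of dimension at most one. Call an edge of $T$ \emph{short} if its direction is supported on a cycle of length four.

\begin{lemma}\label{short}
Any two vertices of $T$ are connected by a path of short edges.
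\end{lemma}

\begin{proof}
We use induction on $|E_1|+|E_2|$. We may assume that all row and column sums are positive and that $|E_1|,|E_2|\geq2$. Fix $a\in E_1$ and $b\in E_2$. The face of $T$ on which $f(a,b)=\min\{w(a),w(b)\}$ is a transportation polytope with fewer rows or columns. So it suffices to connect every vertex $f$ to this face.

If $f$ is not in this face, there are $a'\neq a$ and $b'\neq b$ with $f(a,b')>0$ and $f(a',b)>0$. Suppose first that $f(a,b)>0$, or that $a$ and $b$ lie in different components of the support. Adding $ab$ and $a'b'$ to the support then creates a unique cycle, of length four. Moving along the corresponding short edge increases the integer $f(a,b)$.

Otherwise $f(a,b)=0$ and the support contains a path $a,b_1,a_1,b_2,\ldots,b$, where possibly $b_2=b$. Adding $ab_2$ creates a unique cycle, of length four. Moving along the corresponding short edge shortens the path from $a$ to $b$ by two. After finitely many such moves $f(a,b)>0$. Hence we eventually reach the face.
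\end{proof}

\begin{proof}[Proof of Theorem \ref{latin}]
Let $w\in kP_L$ be integer, and let $D$ be the polytope of representations of $(k,w)$ on the triples outside $L$. A vertex of $D$ has affinely independent support, so it suffices to find an integer vertex.

Map $\lambda\in D$ to the matrix $f\in T$ with $f(a,b)=\sum_c\lambda(abc)$. For $c\in E_3$, let $\delta_c(f)$ be the sum of $f(a,b)$ over all $(a,b)$ with $abc\in L$. The fiber of $D$ over $f$ is the solution set of a transportation problem with supplies $f(a,b)$ and demands $w(c)$. By (L1), each pair $(a,b)$ is barred from at most one $c$. So by Hall's condition the image of $D$ is
\begin{equation}
T':=\{f\in T\mid \delta_c(f)\leq k-w(c)\text{ for all }c\in E_3\}.
\end{equation}
The fiber over an integer vertex of $T'$ is a face of $D$ with integer vertices. Hence it suffices to find an integer vertex of $T'$.

If $f\in T$ satisfies $\delta_c(f)\geq k-w(c)$, then for every $c'\neq c$,
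\begin{equation}\label{eq:one}
\delta_{c'}(f)\leq k-\delta_c(f)\leq w(c)\leq k-w(c').
\end{equation}
We are done if a vertex of $T$ lies in $T'$. Otherwise, by \eqref{eq:one}, every vertex of $T$ violates exactly one of the inequalities defining $T'$. They do not all violate the same one, since $T'\neq\emptyset$. By Lemma \ref{short}, some short edge has ends that violate the inequalities of two different elements $c$ and $c'$.

Let $g$ be the direction of this edge, with entries $\pm1$ on a cycle of length four. Then $|\delta_c(g)|$ and $|\delta_{c'}(g)|$ lie in $\{1,2\}$, and by (L2) they are not both $2$. Say $|\delta_c(g)|=1$. Then the point $f$ of the edge with $\delta_c(f)=k-w(c)$ is integer. It lies in $T'$ by \eqref{eq:one}. It is an end of the intersection of the edge with $T'$, and this intersection is a face of $T'$. So $f$ is an integer vertex of $T'$.
\end{proof}

We close with two questions. By Theorem \ref{pappus}, regular triangulations cannot answer the question of Gijswijt and Regts on strongly base orderable matroids. A positive answer to the following would do so.

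\begin{question}
Is the common base polytope of two strongly base orderable matroids a union of unimodular simplices?
\end{question}

Condition \eqref{eq:splittable} does not refer to coordinates, but our proof does. Lemmas \ref{criterion} and \ref{zero-one} answer the next question for polytopes with vertices in $\{0,1\}^n$.

\begin{question}
Does every splittable polytope have a regular unimodular triangulation?
\end{question}

\end{document}
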